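\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\uv}[1]{\hat{\bm{#1}}}
\begin{document}

\title{Two-magnon muon spin relaxation in a dipolar Heisenberg ferromagnet:\\ the complete leading order rate for any muon site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the zero field muon spin lattice relaxation rate of a Heisenberg ferromagnet with dipolar energy $E$ and anisotropy gap $\Delta$. The result is complete at leading order in $1/S$, exact in $E/\Delta$, and valid for any muon site. The Raman amplitude interferes with an amplitude of the same order which involves a virtual magnon. We determine the site dependence of the $T^2\ln T$ law and the energy which enters its logarithm. The dipolar interaction does not remove the divergence of the rate at small $\Delta$, but turns it into a $1/\Delta$ law. The coefficient of this law is obtained in closed form above and below the dipolar energy, where it varies as $T^2$ and $T^{7/2}$ respectively.
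\end{abstract}
\maketitle

\section{INTRODUCTION}

Zero field muon spin relaxation data recorded well below the Curie point are used to measure the magnon stiffness $D$ of ferromagnets \cite{DY,Review}. The analysis rests on the Raman rate derived by Dalmas de R\'eotier and Yaouanc \cite{DY}, which for $k_BT\gg\Delta$ is
\begin{equation}
\lambda=\lambda_0\ln\frac{k_BT}{\Delta},\qquad
\lambda_0=\frac{{\cal C}g_L^2T^2}{D^3},\qquad
{\cal C}=\frac{2}{15\pi}\Big(\frac{\mu_0}{4\pi}\Big)^2\gamma_\mu^2\mu_B^2\hbar k_B^2 .
\label{old}
\end{equation}
This formula assumes the dispersion $Dq^2+\Delta$ and a static local field parallel to the magnetization. It depends neither on the site nor on the contact coupling. The dipolar interaction between the ions is treated qualitatively: $\Delta$ is taken to be either the anisotropy energy or the dipolar energy $E=\mu_0g_L\mu_BM_0$. For GdNi$_5$ this leaves an uncertainty of about 20\% on $D$.

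Raman rates have since been computed numerically with a dipolar spectrum for a pyrochlore magnet \cite{McClarty}, and earlier spin wave calculations exist for EuO \cite{Lovesey}. In Refs.~\cite{DY,McClarty} the transverse fluctuations are discarded, because a single magnon cannot conserve energy. However, a \emph{virtual} magnon can be absorbed by a thermal one through the cubic dipolar vertex. This mechanism is due to Beeman and Pincus \cite{BP}, who treated it perturbatively for a nucleus with a contact coupling. For a muon it is of the same order in $1/S$ as the Raman process and has the same initial and final states, so the two amplitudes must be added. Our aim is to calculate the resulting rate without expanding in $E/\Delta$. To our knowledge this has not been done.

Section~\ref{model} defines the model and the rate. In Sec.~\ref{amplitude} we derive the full amplitude and the general formula, Eq.~(\ref{master}). Section~\ref{high} gives the law which replaces Eq.~(\ref{old}), and Sec.~\ref{soft} treats the limit of small anisotropy. Section~\ref{low} deals with temperatures below the gap and contains our conclusions.

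\section{LOCAL FIELD AND SPIN LATTICE RELAXATION}\label{model}

Let ${\bm n}=({\bm m},n_z)$ be the unit vector along the local magnetization, $z$ the easy axis, and $s=S/v_0$ the spin per unit volume, so that $M_0=g_L\mu_Bs$. Only long wavelengths are thermally excited, and the hamiltonian is
\begin{equation}
{\cal H}=\frac s2\int d^3r\,\big[D(\nabla{\bm n})^2+\Delta(1-n_z^2)+E\,{\bm n}\cdot P{\bm n}\big].
\label{ham}
\end{equation}
The operator $P$ multiplies the Fourier component ${\bm q}$ by the projector $P_{\bm q}=\uv q\uv q^{\,T}$. It gives zero on the uniform component, since the macroscopic field vanishes inside a domain. We set $r=E/\Delta$.

For the field on a muon at the origin we use the zone center coupling of Ref.~\cite{DY},
\begin{equation}
{\bm B}=\mu_0M_0\,[(K-P){\bm n}]({\bm 0}).
\label{field}
\end{equation}
The real tensor $K$ contains the lattice dipolar sum and the contact term. It equals $C(0)+r_\mu H/4\pi$ in the notation of that reference. We require only that the static field ${\bm B}_0=\mu_0M_0K\uv z$ is not zero. Let $\vartheta$ be the angle between ${\bm B}_0$ and $z$, and let $\Pi$ be the projector on the plane normal to ${\bm B}_0$. Then
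\begin{equation}
\Pi K\uv z=0 .
\label{PiK}
\end{equation}
In the usual situation $\lambda\ll\gamma_\mu B_0\ll\Delta/\hbar$, the polarization along ${\bm B}_0$ decays at the rate
\begin{equation}
\lambda=\frac{\gamma_\mu^2}{2}\int_{-\infty}^{\infty}dt\,\langle\Pi{\bm B}(t)\cdot\Pi{\bm B}(0)\rangle .
\label{redfield}
\end{equation}
The site will enter only through the three numbers
\begin{equation}
a=1+\sin^2\vartheta,\qquad p=\tfrac12\,{\rm tr}\,\Pi K,\qquad
\kappa^2=\tfrac12\,{\rm tr}\,K^T\Pi K .
\end{equation}
They satisfy $|p|\le\kappa$. For a cubic site $K=p\,\bm 1$, $a=1$, and $\kappa=|p|=B_0/\mu_0M_0$ is given by the precession frequency.

\section{TWO-MAGNON RELAXATION RATE OF A DIPOLAR FERROMAGNET}\label{amplitude}

We expand in $1/S$ at fixed $D$, $\Delta$, $E$ and $T$, so that ${\bm m}=O(S^{-1/2})$. Equations (\ref{field}) and (\ref{PiK}) give
\begin{equation}
\Pi{\bm B}=\mu_0M_0\,\Pi\big[\tfrac12P(\uv z\,m^2)+(K-P){\bm m}\big]({\bm 0})+O(m^4).
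\label{Bexp}
\end{equation}
The first term is the Raman coupling. To treat the second we use the equation of motion $\hbar\,\partial_t{\bm n}=-{\bm n}\times(D\nabla^2{\bm n}+\Delta n_z\uv z-EP{\bm n})$. Its transverse part is
\begin{equation}
(\Delta-D\nabla^2){\bm m}+E(P{\bm m})_\perp=E{\bm\tau}-\hbar\,\uv z\times\partial_t{\bm m}+O(m^3),\qquad
{\bm\tau}=\tfrac12[P(\uv z\,m^2)]_\perp+{\bm m}\,(P{\bm m})_z .
\label{eom}
\end{equation}
The ordering of operators changes the quadratic terms only by constants.

Write $\varepsilon_q=Dq^2+\Delta$. Let $\theta_{\bm q}$ be the polar angle of ${\bm q}$, and let $\uv\rho_{\bm q}$ and $\uv\varphi_{\bm q}$ be the radial and azimuthal unit vectors in the $xy$ plane. The operator on the left of Eq.~(\ref{eom}) has the bounded inverse $\chi/E$, where
\begin{equation}
\chi_{\bm q}=\frac{E\,\uv\rho_{\bm q}\uv\rho_{\bm q}^{\,T}}{\varepsilon_q+E\sin^2\theta_{\bm q}}
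+\frac{E\,\uv\varphi_{\bm q}\uv\varphi_{\bm q}^{\,T}}{\varepsilon_q}.
\label{chi}
\end{equation}
Hence ${\bm m}=\chi{\bm\tau}+O(m^3)$ up to a total time derivative. A time derivative has no matrix elements between states of equal energy, so it does not contribute to Eq.~(\ref{redfield}). We may therefore replace ${\bm m}$ by $\chi{\bm\tau}$ in the second term of Eq.~(\ref{Bexp}). This is equivalent to second order perturbation theory with a virtual magnon.

The field now starts at order $m^2$. The leading term of its correlation function is of order $S^{-2}$ relative to $(\mu_0M_0)^2$, and it is obtained with harmonic magnons. The cubic remainder and the anharmonic corrections to the evolution are smaller by at least one power of $1/S$. No other process contributes at leading order.

The harmonic modes are those of Holstein and Primakoff \cite{HP}. Denoting their energy by $\omega_{\bm k}$ and their annihilation operator by $c_{\bm k}$, we have
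\begin{align}
{\bm m}({\bm r})&=(sV)^{-1/2}\sum_{\bm k}\big({\bm e}_{\bm k}c_{\bm k}e^{i{\bm k}\cdot{\bm r}}+{\rm h.c.}\big),&
\omega_{\bm k}^2&=\varepsilon_k(\varepsilon_k+E\sin^2\theta_{\bm k}),\nonumber\\
{\bm e}_{\bm k}&=2^{-1/2}\big(w^{1/2}\uv\rho_{\bm k}+iw^{-1/2}\uv\varphi_{\bm k}\big),&
w&=\varepsilon_k/\omega_{\bm k}\le1 .
\end{align}
Only the terms $c^\dagger_{{\bm k}'}c_{\bm k}$ conserve energy. Put ${\bm q}={\bm k}-{\bm k}'$ and ${\bm t}_{\bm k}=\sin\theta_{\bm k}\cos\theta_{\bm k}\,\uv\rho_{\bm k}$, and use a prime for quantities taken at ${\bm k}'$. Apart from the factor $1/sV$, the coefficient of $c^\dagger_{{\bm k}'}c_{\bm k}$ is $\sigma$ in $m^2/2$ and $\sigma{\bm t}_{\bm q}+{\bm\beta}$ in ${\bm\tau}$, with
\begin{equation}
\sigma={\bm e}'^*\!\cdot{\bm e},\qquad
{\bm\beta}={\bm e}'^*({\bm t}_{\bm k}\cdot{\bm e})+{\bm e}\,({\bm t}_{{\bm k}'}\cdot{\bm e}'^*).
\end{equation}
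The complete amplitude is therefore
\begin{equation}
{\bm W}=\Pi\big[\sigma\cos\theta_{\bm q}\,\uv q+(K-P_{\bm q}){\bm X}\big]=\Pi(h\,\uv q+K{\bm X}),
\label{W}
\end{equation}
where
\begin{equation}
{\bm X}=\chi_{\bm q}(\sigma{\bm t}_{\bm q}+{\bm\beta}),\qquad
h=\sigma\cos\theta_{\bm q}-\uv q\cdot{\bm X}.
\end{equation}
The pure Raman theory corresponds to ${\bm X}=0$. With $n_{\bm k}$ the Bose factor, Eq.~(\ref{redfield}) becomes
\begin{equation}
\lambda=\pi\hbar\gamma_\mu^2(\mu_0g_L\mu_B)^2\int\frac{d^3k\,d^3k'}{(2\pi)^6}\,
n_{\bm k}(n_{\bm k}+1)\,\delta(\omega_{\bm k}-\omega_{{\bm k}'})\,|{\bm W}|^2 .
\label{golden}
\end{equation}

We now rescale the wave vectors so that $D=1$, which extracts the factor $D^{-3}$. On the surface $\omega_{\bm k}=\omega$,
\begin{equation}
k^2=\big(\omega^2+\tfrac14E^2\sin^4\theta\big)^{1/2}-\tfrac12E\sin^2\theta-\Delta ,
\label{shell}
\end{equation}
for those directions where the right side is positive. The spherical components of ${\bm v}=\nabla\omega_{\bm k}$ and the measure on this surface are
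\begin{equation}
v_r=k\Big(w+\frac1w\Big),\qquad v_\theta=\frac{Ew}{k}\sin\theta\cos\theta,\qquad
d\mu=\delta(\omega-\omega_{\bm k})\,d^3k=\frac{kw\,d\Omega}{1+w^2}.
\label{measure}
\end{equation}
We define $\langle g\rangle_\omega=(15/8\pi^2)\iint g\,d\mu\,d\mu'$.

A common rotation of ${\bm k}$ and ${\bm k}'$ about $z$ rotates $\uv q$ and ${\bm X}$. A reflection in a plane containing $z$ reflects them, and replaces ${\bm X}$ and $h$ by their complex conjugates. The averages of $|h|^2\uv q\uv q^{\,T}$, ${\rm Re}\,h^*{\bm X}\uv q^{\,T}$ and ${\rm Re}\,{\bm X}{\bm X}^\dagger$ are thus diagonal, with equal $xx$ and $yy$ elements. Using Eq.~(\ref{PiK}) and $\Pi_{zz}=\sin^2\vartheta$, we obtain our general result:
\begin{subequations}\label{master}
\begin{align}
\lambda&=\lambda_0\int_\Delta^\infty d\omega\,\nu(\omega)R(\omega),\qquad
\nu(\omega)=\big[2k_BT\sinh(\omega/2k_BT)\big]^{-2},\\
R(\omega)&=\langle|{\bm W}|^2\rangle_\omega
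=\langle f(\theta_{\bm q})|h|^2\rangle_\omega+2p\,{\rm Re}\langle h^*\uv q\cdot{\bm X}\rangle_\omega+\kappa^2\langle|{\bm X}|^2\rangle_\omega ,
\end{align}
\end{subequations}
with $f(\theta)=\sin^2\theta+\sin^2\vartheta\,(\cos^2\theta-\frac12\sin^2\theta)$. The function $R$ is an integral of an explicit bounded function over two polar angles and one relative azimuth. No expansion in $E/\Delta$ or $E/k_BT$ has been made.

\section{THE $T^2\ln T$ LAW AND ITS EFFECTIVE GAP}\label{high}

We write $x=\omega-\Delta$ and denote averages over directions by a bar. We shall need
\begin{equation}
\overline{\sin^2\theta\cos^2\theta}=\frac2{15},\qquad
\overline{f\cos^2\theta}=\frac{2a}{15},\qquad
\overline{f\sin^2\theta\cos^2\theta}=\frac{2(3+a)}{105}.
\label{avg}
\end{equation}
For $E=0$ the surface is a sphere of radius $\sqrt x$, $|\sigma|=1$ and ${\bm X}=0$. Then $R=ax$, and
\begin{equation}
\lambda=-a\lambda_0\ln\big(1-e^{-\Delta/k_BT}\big).
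\label{Ezero}
\end{equation}
For $a=1$ this is the result of Ref.~\cite{DY}.

Now let $E$ be arbitrary and $x\ge E$. Below, $C$ denotes constants which depend only on $\kappa$. Let $\alpha$ be the angle between ${\bm k}$ and ${\bm k}'$. The variable $y=\sin^2(\alpha/2)$ is uniformly distributed on $[0,1]$.

By Eq.~(\ref{shell}), $x/2\le k^2\le x$ and $|dk/d\theta|\le CE/\sqrt x$. It follows that $|k-k'|\le CE\sqrt{y/x}$ and $q^2\ge2xy$. Hence $\uv q$ differs from its value on the sphere by $O(E/x)$, uniformly in $y$. The relative changes of $d\mu$ and $|\sigma|^2$ are also $O(E/x)$, while $|{\bm X}|\le CE/(2xy+\Delta)$. Integration over $y$ gives
\begin{equation}
|R-ax|\le C\big[E\ln(2+x/\Delta)+E^2/\Delta\big]\qquad(x\ge E).
\label{UV}
\end{equation}
Since $R$ is bounded for $x\le E$, the integral
\begin{equation}
F=\int_\Delta^\infty\frac{d\omega}{\omega^2}\,[R(\omega)-a(\omega-\Delta)]
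\label{F}
\end{equation}
converges. It depends only on $r$, $a$, $p$ and $\kappa$. We also have $0\le\omega^{-2}-\nu\le\min[\omega^{-2},(k_BT)^{-2}/12]$. Combining this with Eqs.~(\ref{Ezero}) and (\ref{UV}), we find at fixed $E$ and $\Delta$
\begin{equation}
\lambda=\lambda_0\Big[(1+\sin^2\vartheta)\ln\frac{k_BT}{\Delta_{\rm eff}}+O\Big(\frac{\ln T}{T}\Big)\Big],\qquad
\Delta_{\rm eff}=\Delta\,e^{-F/a}.
\label{law}
\end{equation}

Reference \cite{DY} anticipated that a site of low symmetry would change the prefactor. Equation (\ref{law}) shows that the change is at most a factor of two, however large the off-diagonal elements of $K$ are. The reason is that the field $K\uv z\,\delta n_z$ is parallel to ${\bm B}_0$ and cannot flip the muon spin.

We next evaluate $F$ for small $r$, starting with the Raman term. For $x\gg E$, Eq.~(\ref{shell}) gives $\delta k=-E\sin^2\theta/4k$. The changes of $w/(1+w^2)$ and $|\sigma|^2$ are of second order. The Raman term is thus the average of $\frac{15}2kk'f(\theta_{\bm q})\cos^2\theta_{\bm q}$. Its first order variation is
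\[
-\frac{15E}{4k}\,\frac{\partial}{\partial k}\,
\overline{kk'\sin^2\theta_{\bm k}\,f(\theta_{\bm q})\cos^2\theta_{\bm q}}\;\Big|_{k=k'} .
\]
Let $\eta$ be the angle between ${\bm k}$ and ${\bm q}$. Averaging over rotations of the pair about $\uv q$ replaces $\sin^2\theta_{\bm k}$ by $\sin^2\theta_{\bm q}+(1-\frac32\sin^2\theta_{\bm q})\sin^2\eta$. Now $kk'\sin^2\eta=k'^2(1-y)+O[(k-k')^2]$, so the $\eta$ term has zero derivative. By Eq.~(\ref{avg}) the variation equals $-(3+a)E/14$.

In the terms containing ${\bm X}$ we may use the sphere, $\chi_{\bm q}=E/(4xy+\Delta)$, and circular polarization ${\bm e}={\bm e}'=(\uv x+i\uv y)/\sqrt2$, a common phase being dropped. Then
\[
|{\bm t}_{\bm q}+{\bm\beta}|^2=\tfrac12\big(|{\bm t}_{\bm q}+{\bm t}_{\bm k}|^2+|{\bm t}_{\bm q}+{\bm t}_{{\bm k}'}|^2\big).
\]
The components of ${\bm t}$ are spherical harmonics of degree two, and $(\uv k\cdot\uv q)^2=y$. Rotation about $\uv q$ therefore averages both ${\bm t}_{\bm k}$ and ${\bm t}_{{\bm k}'}$ to $\frac12(3y-1){\bm t}_{\bm q}$. Consequently ${\bm t}_{\bm q}+{\bm\beta}$ averages to $\frac12(1+3y){\bm t}_{\bm q}$, and the full directional average of its squared modulus is $\frac2{15}(1+3y)$. Equation (\ref{master}) gives
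\begin{equation}
R\simeq ax-\frac{3+a}{14}E+x\int_0^1dy\,(1+3y)
\Big[\Big(p-\frac{3+a}7\Big)\frac{E}{4xy+\Delta}+\frac{\kappa^2E^2}{(4xy+\Delta)^2}\Big].
\label{Rweak}
\end{equation}

For $x\ge E$ the remainder of the Raman term is $O(E^2/x)$, and the terms kept under the integral have relative errors $O(r+E/x)$. The omitted terms quadratic in ${\bm X}$ contribute $O[(1+\kappa)r^2]$ to $F$. The region $x\le E$ contributes $O[r^2(1+\kappa r)^2]$.

To integrate Eq.~(\ref{Rweak}), put $u=4y$ and
\[
\phi(u)=\int_0^\infty\frac{x\,dx}{(x+1)^2(ux+1)}=\frac{u-1-\ln u}{(u-1)^2}=\frac{d}{du}\,\frac{u\ln u}{u-1}.
\]
The same integral with $(ux+1)^2$ in the denominator equals $(u\phi)'$. The two coefficients needed are
\begin{align}
J_1&=\frac1{16}\int_0^4(4+3u)\,\phi\,du=\frac34+\frac76\ln2-\frac3{16}L\simeq0.887,\nonumber\\
J_2&=\frac1{16}\int_0^4(4+3u)(u\phi)'\,du=\frac7{12}-\frac{25}{18}\ln2+\frac3{16}L\simeq0.293,
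\end{align}
where $L=\int_0^4du\,\ln u/(u-1)=\pi^2/6-{\rm Li}_2(-3)$. We arrive at
\begin{equation}
F=\Big[J_1p-\frac{(3+a)(1+2J_1)}{14}\Big]r+J_2\kappa^2r^2
+O\Big(r^2\ln\frac1r+\kappa r^2+\kappa^2r^3\Big).
\label{Fweak}
\end{equation}

For $\vartheta=0$ this means $\Delta_{\rm eff}\simeq\Delta+(0.792-0.887\,p)E$. Keeping the Raman amplitude alone, even with the exact dipolar spectrum and Bogoliubov factors, would give $\Delta+\frac27E$. That approximation thus fails already at first order in $E$, and it misses the dependence on the sign and size of the contact field. The $\kappa^2r^2$ term, which dominates for a large contact coupling, describes the mechanism of Ref.~\cite{BP}.

\section{RELAXATION IN A FERROMAGNET WITH SMALL ANISOTROPY}\label{soft}

Large values of $r$ occur in practice: the data quoted in Ref.~\cite{Comment} give $r\approx80$ for EuO. We now take $\Delta\to0$ at fixed $E$. We first establish a bound which allows the limit to be taken inside the energy integral. Let $\Delta\le E$.

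Since $Ek^2\sin^2\theta\le\omega^2$, Eq.~(\ref{measure}) gives
\begin{equation}
M\equiv\int\frac{d\mu}{w}\le\int k\,d\Omega\le\frac{2\pi^2\omega}{\sqrt E}.
\label{M}
\end{equation}
From $|{\bm e}|^2\le1/w$ and Eq.~(\ref{chi}) we have
\begin{equation}
|\sigma|^2\le\frac1{ww'},\qquad |\chi_{\bm q}{\bm t}_{\bm q}|^2\le\frac{E}{4\varepsilon_q},\qquad
|{\bm\beta}|^2\le\frac{w\,t_{\bm k}^2}{w'}+\frac{w'\,t_{{\bm k}'}^2}{w}.
\label{bounds}
\end{equation}
The squares of the terms of ${\bm W}$ proportional to $\sigma$ thus contribute at most $CM^2E/\Delta\le C\omega^2/\Delta$ to $R$.

For the ${\bm\beta}$ term, write $d\mu=d\Sigma/v$ with $d\Sigma$ the element of area. The inequality $v\ge|v_\theta|$ gives $w\,t_{\bm k}^2\,d\mu\le\omega E^{-3/2}d\Sigma$. The energy surface is bounded and algebraic of degree six, so a straight line meets it at most six times. Projecting on the three coordinate planes, we see that its area inside any ball of radius $q$ is at most $18\pi q^2$. Hence $\int d\Sigma\,(q^2+\Delta)^{-2}\le C/\Delta$. Together with $\|\chi_{\bm q}\|\le E/\varepsilon_q$ and Eq.~(\ref{M}), this again yields $C\omega^2/\Delta$.

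Using Eq.~(\ref{UV}) at large $\omega$, we conclude that
\begin{equation}
\Delta\,|R-ax|\le
\begin{cases}C\omega^2,&x\le E,\\ CE^2\ln(2+\omega/E),&x\ge E.\end{cases}
\label{dom}
\end{equation}
This bound is independent of $\Delta$ and integrable with the weight $\omega^{-2}\ge\nu$.

It remains to find the limit of $\Delta R$ at fixed $\omega>0$. The surface tends smoothly to $k^4+Ek^2\sin^2\theta=\omega^2$, on which $1/w$ and $1/v$ are bounded. By Eq.~(\ref{bounds}) the squares of the $\sigma$ terms are $O(\ln r)$. These terms drop out of $\Delta R$, and so do their cross terms, by the Schwarz inequality.

In the ${\bm\beta}$ term set ${\bm q}=\sqrt\Delta\,{\bm Q}$. By the area bound, the region $Q>\Lambda$ contributes $O(\Lambda^{-2})$ to $\Delta R$. For bounded $Q$ the surface becomes its tangent plane, and almost everywhere
\[
{\bm\beta}\to w\,{\bm t}_{\bm k},\qquad
\Delta\chi_{\bm q}\to\frac{E\,\uv\varphi_{\bm q}\uv\varphi_{\bm q}^{\,T}}{1+Q^2}.
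\]
We have $P_{\bm q}\uv\varphi_{\bm q}=0$, and the azimuthal average of $|\Pi K\uv\varphi_{\bm q}|^2$ is $\kappa^2$. Let $\xi$ be the angle in the tangent plane between ${\bm q}$ and the meridian. Then
\[
(\uv\varphi_{\bm q}\cdot\uv\rho_{\bm k})^2=\frac{\sin^2\xi}{\sin^2\xi+(v_z/v)^2\cos^2\xi},
\]
whose mean over $\xi$ is $v/(v+|v_z|)$. Since $\int_0^\infty Q\,dQ/(1+Q^2)^2=1/2$,
\begin{equation}
\lim_{\Delta\to0}\Delta R=\frac{15}{8\pi}\,\kappa^2E^2\int d\mu\,\frac{w^2t_{\bm k}^2}{v+|v_z|}.
\label{Rsoft}
\end{equation}

We insert this in Eq.~(\ref{master}) and use the variables $b=w^2$ and $\psi=2\theta$, with $\theta\le\pi/2$. At $\Delta=0$, Eq.~(\ref{measure}) and the definition of $w$ give
\[
k^2=\frac{Eb\sin^2\theta}{1-b},\qquad \omega=\frac{k^2}{w},\qquad
v+|v_z|=\frac{k\,(\ell+b\sin\psi)}{w\sin\theta},\qquad \ell=|1-be^{i\psi}| .
\]
The result is
\begin{subequations}\label{softlaw}
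\begin{align}
\lambda&=\lambda_0\,\frac E\Delta\,\big[\kappa^2A(k_BT/E)+o(1)\big]\qquad(\Delta\to0),\\
A&=\frac{15}{32}\int_0^1\!\sqrt b\,db\int_0^\pi\!\frac{\sin^2\psi\,d\psi}{\ell+b\sin\psi}
\Big(\frac{\zeta}{\sinh\zeta}\Big)^2,\qquad
\zeta=\frac{E\sqrt b\,\sin^2(\psi/2)}{2k_BT(1-b)} .
\end{align}
\end{subequations}
The function $A$ increases with $T$ to a limit $A_\infty$. The same argument applied to Eq.~(\ref{F}) gives $F/r\to\kappa^2A_\infty$.

For $k_BT\ll E$ only small $\psi$ contribute, and $\ell+b\sin\psi\to1-b$. Taking $\omega=2k_BT\zeta$ as the variable in place of $\psi$, we get
\[
A\simeq\frac{15}8E^{-3/2}\int_0^1b^{-1/4}(1-b)^{1/2}db\int_0^\infty\omega^{5/2}\nu(\omega)\,d\omega .
\]
In terms of the beta, gamma and Riemann zeta functions,
\begin{equation}
A\simeq\frac{15}8\,{\rm B}\big(\tfrac34,\tfrac32\big)\,\Gamma\big(\tfrac72\big)\,\zeta_R\big(\tfrac52\big)
\Big(\frac{k_BT}{E}\Big)^{3/2}\simeq8.01\Big(\frac{k_BT}{E}\Big)^{3/2}.
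\label{T72}
\end{equation}
The rate is then proportional to $T^{7/2}/(\Delta\sqrt E)$. Despite its exponent, this is a two-magnon rate. It is distinct from the $T^{7/2}$ three-magnon rate of Refs.~\cite{BP,Comment}, which is of higher order in $1/S$.

The constant $A_\infty$ can also be found exactly. Substitute $\psi=\alpha-\arcsin u$, with $u=b\sin\alpha$ and $0\le\alpha\le\pi$. Then
\[
\ell=\sqrt{1-u^2}-b\cos\alpha,\qquad \sin\psi=\ell\sin\alpha,\qquad
d\psi=\frac{\ell\,d\alpha}{\sqrt{1-u^2}} .
\]
The $\psi$ integral becomes $\int_0^\pi d\alpha\,\ell^2\sin^2\alpha/[(1+u)\sqrt{1-u^2}]$. The part of $\ell^2$ which is odd in $\cos\alpha$ integrates to zero, leaving $1+b^2-2u^2$. With $u$ and $c=\sin\alpha$ as variables, and $Y(u)=\sqrt{u(1-u^2)}$,
\begin{equation}
A_\infty=\frac{15}{16}\int_0^1\frac{u\,du}{(1+u)Y(u)}\int_u^1\Big(1-2u^2+\frac{u^2}{c^2}\Big)\frac{c\,dc}{Y(c)} .
\end{equation}
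Define $\Phi(u)=\int_u^1c\,dc/Y(c)$. Because $(Y/c)'=-(c+1/c)/2Y$, the inner integral equals $(1-3u^2)\Phi+2uY$. We next use the identity
\[
\frac{u(1-3u^2)}{(1+u)Y}=2\,\frac{d}{du}\Big[\frac{(2+u)Y}{1+u}\Big]+\frac{4u-2}{Y}
\]
and integrate by parts with $\Phi'=-u/Y$. The boundary terms vanish and the rational terms add up to a multiple of $u$, so that
\[
A_\infty=\frac{15}8\Big[1+\Phi(0)^2-\int_0^1\frac{\Phi\,du}{Y}\Big].
\]
Here $\Phi(0)=\frac12{\rm B}(\frac34,\frac12)=(2\pi)^{3/2}/\Gamma(\frac14)^2$. Returning to the variables $b$ and $\alpha$, the last integral is
\[
\int_0^1\frac{db}{\sqrt b}\int_0^{\pi/2}\frac{\sin\alpha\,d\alpha}{\sqrt{1-b^2\sin^2\alpha}}
=\int_0^1\frac{{\rm artanh}\,b}{b^{3/2}}\,db=\frac\pi2+\ln2 .
\]
Therefore
\begin{equation}
A_\infty=\frac{15}8\Big[1+\frac{8\pi^3}{\Gamma(1/4)^4}-\frac\pi2-\ln2\Big]\simeq0.3217 .
\label{Ainf}
\end{equation}
Equations (\ref{UV}) and (\ref{dom}) show that replacing $\nu$ by $\omega^{-2}$ in the integral of $R-ax$ makes an error $o(r)$ when both $r$ and $k_BT/E$ are large. For $k_BT\gg E\gg\Delta$ we thus have
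\begin{equation}
\lambda=\frac{{\cal C}g_L^2T^2}{D^3}\Big\{(1+\sin^2\vartheta)\ln\frac{k_BT}{\Delta}
+\big[A_\infty\kappa^2+o(1)\big]\frac E\Delta\Big\}.
\label{softhigh}
\end{equation}

With ${\bm X}=0$, Eqs.~(\ref{M}) and (\ref{bounds}) would give $R\le C\omega^2/E$, and the rate would stay finite at $\Delta=0$. In this sense the dipolar energy does act as a cutoff for the pure Raman process, as proposed in Ref.~\cite{DY}. It does not do so for the complete rate. Whenever $\kappa\ne0$, $\Delta_{\rm eff}/\Delta\to0$ as $r\to\infty$, so the effective gap lies below both of the values considered there.

The origin of the enhancement is the following. The dipolar energy of a thermal magnon depends on the direction of the magnetization, so a fluctuation of the magnon distribution exerts a torque. The magnetization yields to it along $\uv\varphi_{\bm q}$, where no magnetic charges are created and only $Dq^2+\Delta$ resists. The muon detects this motion through $K$. The same cubic vertex is known to damp long wavelength magnons \cite{SLK,Syro10}.

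\section{RELAXATION BELOW THE GAP IN A DIPOLAR FERROMAGNET}\label{low}

Finally we let $T\to0$ at fixed $\Delta$ and $E$, which requires $R$ for $x\to0$. The energy surface then consists of two thin lobes along $\pm z$. On each lobe
\[
d\mu\simeq\frac{k^2dk\,d\varphi}{E},\qquad k_\perp\simeq k\sqrt{2(x-k^2)/E},\qquad 0<k<\sqrt x .
\]
We have $|\sigma|\to1$, $\varepsilon_q\to\Delta$ and $|{\bm\beta}|^2=O(x/E)$. Dropping ${\bm\beta}$ in Eq.~(\ref{master}) gives
\begin{equation}
R\simeq\Big\langle\frac{\cos^2\theta_{\bm q}\,[f(\theta_{\bm q})+(2pr+\kappa^2r^2)\sin^2\theta_{\bm q}]}{(1+r\sin^2\theta_{\bm q})^2}\Big\rangle_\omega .
\label{thr}
\end{equation}

If $\vartheta\ne0$, the integrand tends to $\sin^2\vartheta$, because $\uv q\to\pm\uv z$ for almost all pairs. Since $\int d\mu\simeq4\pi x^{3/2}/3E$, we get $R\simeq\frac{10}3\sin^2\vartheta\,x^3/E^2$.

If $\vartheta=0$, the integrand is $Zq_\perp^2q_z^2/[q_z^2+(1+r)q_\perp^2]^2$, with $Z=1+2pr+\kappa^2r^2$. It is concentrated on pairs in the same lobe with $k\simeq k'$. Its integral over $q_z$ is $\pi Zq_\perp/(2\sqrt{1+r})$, and the azimuthal mean of $q_\perp$ is $4k_\perp/\pi$. Thus
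\[
R\simeq\frac{30Z}{E^2\sqrt{1+r}}\int_0^{\sqrt x}k^4k_\perp\,dk
=\frac{16\sqrt2}{7}\,\frac{Z}{\sqrt{1+r}}\,\frac{x^{7/2}}{E^{5/2}} .
\]
The $|{\bm\beta}|^2$ term is $O(x^4)$, so for $Z\neq0$ it and its cross term are negligible. Using $\nu\simeq e^{-\omega/k_BT}/(k_BT)^2$, we obtain
\begin{equation}
\lambda\simeq\lambda_0\,e^{-\Delta/k_BT}\times
\begin{cases}
20\sin^2\vartheta\,(k_BT/E)^2,&\vartheta\ne0,\\[4pt]
15\sqrt{2\pi}\;\dfrac{1+2pr+\kappa^2r^2}{\sqrt{1+r}}\,(k_BT/E)^{5/2},&\vartheta=0 .
\end{cases}
\label{activated}
\end{equation}
The activation energy is the anisotropy gap. The dipolar interaction changes the prefactor from the $T^2$ of Eq.~(\ref{Ezero}) to $T^4$ or $T^{9/2}$.

For a cubic site $Z=(1+pr)^2$, and the leading term vanishes when the static local field is opposite to the anisotropy field $B_a=\Delta/g_L\mu_B$. This provides a check on the interference. A slow tilt ${\bm m}$ is in equilibrium with a transverse dipolar field $B_a{\bm m}$, so the muon feels $(B_a+p\mu_0M_0){\bm m}=B_a(1+pr){\bm m}$.

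To conclude, Eq.~(\ref{master}) gives the two-magnon rate of a dipolar Heisenberg ferromagnet for any site and any ratio of $E$, $\Delta$ and $k_BT$. It removes the need to choose a gap by hand. At high temperature, a stiffness extracted with Eq.~(\ref{old}) and the anisotropy gap must be multiplied by $[a+F/\ln(k_BT/\Delta)]^{1/3}$. This factor grows as $r^{1/3}$, up to a logarithm, for small anisotropy. At intermediate $r$, such as the value $r\approx4$ of GdNi$_5$ \cite{DY}, $F$ is given by the convergent integral (\ref{F}), which we have not evaluated numerically.

Like Eq.~(\ref{old}), these results belong to the leading order of the long wavelength spin wave expansion. We have not bounded the higher orders in $1/S$, and the limit $\Delta\to0$ is taken after that expansion. In a real material $\Delta$ must exceed the muon Zeeman energy and the anharmonic shifts of the spectrum \cite{Syro06}, and the magnon mean free path must exceed $\sqrt{D/\Delta}$. Under these conditions Eq.~(\ref{softhigh}) can be tested directly for a cubic site, since the precession frequency fixes $\kappa$ and no other coupling constant enters.

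\end{document}
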